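# Exact relations between higher twist effects and diffractive parton distribution functions in the dipole picture

Claude

*Autonomous unpublished manuscript*

## Abstract

QCD analyses of diffractive deep inelastic scattering (DIS) either fit the higher twist (HT) term freely or take it from a model. In both cases it is treated as independent of the diffractive parton distribution functions (PDFs). We show that at leading order in the dipole picture the two are tied by exact relations, valid for an arbitrary isotropic dipole amplitude. The longitudinal structure function $F_L$, which is pure HT at this order, determines every transverse power correction and also the leading-twist quark distribution. Conversely, the quark distribution determines $\int F_L\,d\ln Q^2$ at each $\beta$. The ratio of this integral to the leading-twist structure function obeys parameter-free bounds: at $\beta=0.8$ it lies between 2 and 3.2. When the adjoint dipole amplitude is a rescaled fundamental one, we also obtain the gluon distribution in closed form from the quark distribution. All results are analytic, and no fit is performed.

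## I. Introduction and Motivation

At large photon virtuality $Q^2$, diffractive DIS factorizes into coefficient functions and diffractive PDFs [1]. Much of the HERA data lies at moderate $Q^2$, where power corrections affect the extracted distributions. Maktoubian, Mehraban, Khanpour and Goharipour [2] multiplied $F_2$ by $1+C_{HT}/Q^2$, with three free parameters in $C_{HT}$. Their $\chi^2$ fell from 390 to 376, and the gluon distribution changed markedly. Such a fit does not say which HT functions are compatible with a given set of PDFs.

The other treatments rely on a model or on an asymptotic limit. The fits of Golec-Biernat and Łuszczak [3] and of Salajegheh et al. [4] add the longitudinal $q\bar q$ term of the saturation model, with no transverse counterpart. Motyka, Sadzikowski and Słomiński [5] expand the same model in twists, including its $q\bar qg$ component. The perturbative twist-4 terms of both polarizations were obtained in Refs. [6,7]. The diffractive PDFs themselves are known as functionals of the dipole amplitude [8,9].

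Relations that do not depend on the dipole amplitude are known for inclusive DIS. They include the ratio of the photon impact factors in Mellin space [10] and the bounds of Ewerz and Nachtmann [11]. Their derivation uses the linearity of the cross section in the amplitude. At fixed $\beta$ the diffractive cross section is quadratic in the amplitude, and dipoles of different sizes interfere.

Here we eliminate the amplitude from this quadratic problem. We find that:

1. The transverse HT term is an explicit linear transform of $F_L$, to all twists.
2. The quark distribution and $\int F_L\,d\ln Q^2$ determine each other.
3. The ratio of these two quantities is bounded at each $\beta$.
4. Under one further assumption, the quark distribution determines the gluon distribution.

To our knowledge these relations are new. They concern the lowest-order formulas on which the HT terms of Refs. [3,4] are based.

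Section II sets out the framework and assumptions. Section III derives the identities we need. The results and their proofs are in Sec. IV, and Sec. V discusses their scope.

## II. Phenomenological framework

### A. Theory settings

We work at fixed $x_{\mathbb P}$ with massless quarks. Let $F_T$ and $F_L$ denote the $q\bar q$ contributions to $x_{\mathbb P}F^{D(3)}_{T,L}$, and let $N(r,\mathbf b)=d\sigma_{\rm dip}/d^2b$. Define

$$
A_n=\int_0^\infty dr\,r\,K_n(\varepsilon r)J_n(kr)\,N(r,\mathbf b),\qquad \Phi_n=\int d^2b\,|A_n|^2 . \tag{1}
$$

We regard $\Phi_n$ as a function of $\kappa^2=k^2+\varepsilon^2$ and $\beta=\varepsilon^2/\kappa^2$, and write

$$
\xi=2\beta-1,\qquad \mu^2=Q^2/\beta,\qquad u=z(1-z).
$$

The standard leading-order expressions [8,12] are

$$
F_T=\mathcal C\beta^2\mu^6\int_0^1dz\,u^2(1-2u)\,\Phi_1,\qquad
F_L=4\mathcal C\beta^2\mu^6\int_0^1dz\,u^3\,\Phi_0 , \tag{2}
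$$

with $\kappa^2=u\mu^2$ and $\mathcal C=N_c\sum_fe_f^2/32\pi^3$.

As in Ref. [12], $N$ is independent of $z$ and of the dipole orientation. Our only other assumption is that, for some $0<\omega\le1$,

$$
\|N(r)\|\equiv\Big(\int d^2b\,|N|^2\Big)^{1/2}\le{\rm const}\times\min\big(r^{1+\omega},r^{1-\omega}\big). \tag{3}
$$

This is a weak form of colour transparency and unitarity. The amplitude may be complex, and the $b$ integral may include a sum over target final states.

### B. Quark and gluon diffractive PDFs

The large-$Q^2$ limit of $F_T$ defines the quark distribution $q$ of one flavour [8]:

$$
F^{LT}(\beta)=2\sum_fe_f^2\,x_{\mathbb P}\beta q(\beta)=2\mathcal C\beta^2\int_0^\infty d\kappa^2\,\kappa^4\,\Phi_1 . \tag{4}
$$

The gluon distribution is [8,9]

$$
x_{\mathbb P}\beta g(\beta)=\frac{N_c^2-1}{32\pi^3}\,\beta^2\int_0^\infty d\kappa^2\,\kappa^4\,\Phi_2^A , \tag{5}
$$

where $\Phi_2^A$ is computed with the adjoint amplitude $N_A$. These distributions serve as initial conditions for DGLAP evolution.

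### C. Higher-twist effects

Let $H_T=F_T-F^{LT}$. At this order, the full HT correction to the reduced cross section is

$$
x_{\mathbb P}\,\Delta\sigma_r^{D(3)}=H_T+\frac{2(1-y)}{1+(1-y)^2}\,F_L , \tag{6}
$$

where $y$ is the inelasticity. We measure the total strength of the longitudinal term by

$$
\Lambda(\beta)=\int_0^\infty\frac{dQ^2}{Q^2}\,F_L(\beta,Q^2). \tag{7}
$$

## III. Identities for an arbitrary dipole amplitude

### A. A linear relation between squared amplitudes

Put $m=n+1$. The Bessel recurrences give

$$
\Big(\partial_k-\frac nk\Big)A_n=\Big(\partial_\varepsilon+\frac m\varepsilon\Big)A_m,\qquad
\Big(\partial_\varepsilon-\frac n\varepsilon\Big)A_n=-\Big(\partial_k+\frac mk\Big)A_m . \tag{8}
$$

Indeed, both sides of the first equation equal $-\int dr\,r^2K_nJ_mN$, and both sides of the second equal $-\int dr\,r^2K_mJ_nN$.

Introduce

$$
E=k^{-1}\partial_k+\varepsilon^{-1}\partial_\varepsilon,\qquad \Delta=\partial_k^2+\partial_\varepsilon^2+E,\qquad V=k^{-2}+\varepsilon^{-2}.
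$$

The two Bessel equations imply $\Delta A_n=n^2VA_n$. Hence

$$
\tfrac12\Delta|A_n|^2=|\partial_kA_n|^2+|\partial_\varepsilon A_n|^2+n^2V|A_n|^2 .
$$

Now add the squared moduli of the two equations (8). The left sides give $(\frac12\Delta-nE)|A_n|^2$, and the right sides give $(\frac12\Delta+mE)|A_m|^2$. After integration over $b$,

$$
(\Delta-2nE)\,\Phi_n=\big(\Delta+2(n+1)E\big)\,\Phi_{n+1}. \tag{9}
$$

This relation is linear in the $\Phi_n$ and makes no reference to $N$.

### B. Mellin transform in the virtuality

In the variables $(\kappa^2,\xi)$, with $\delta=\kappa^2\partial_{\kappa^2}$, one has

$$
\frac{\kappa^2}{4}\big[\Delta+2(a-1)E\big]=(1-\xi^2)\partial_\xi^2-2a\xi\,\partial_\xi+\delta(\delta+2a-1).
$$

Rescaling $r$ in Eq. (1) and using Eq. (3) gives $\kappa^6\Phi_n=O(\min(\kappa^{2\omega},\kappa^{-2\omega}))$. Derivatives act only on the Bessel functions, so the same bound holds after any number of applications of $\delta$ and $\partial_\xi$. It is uniform on compact subsets of $-1<\xi\le1$. Therefore

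$$
\phi_n(\xi,s)=\int_0^\infty d\kappa^2\,(\kappa^2)^{2-s}\,\Phi_n \tag{10}
$$

is analytic for $|{\rm Re}\,s|<\omega$ and falls faster than any power of $|{\rm Im}\,s|$. It is also smooth at $\xi=1$, where $\phi_n=O((1-\xi)^n)$ because $J_n(kr)=O(k^n)$.

Under this transform $\delta\to s-3$, and Eq. (9) becomes

$$
\mathcal L_{1-n}\,\phi_n=\mathcal L_{n+2}\,\phi_{n+1},\qquad
\mathcal L_a=(1-\xi^2)\partial_\xi^2-2a\xi\,\partial_\xi+(s-3)(s+2a-4). \tag{11}
$$

For the structure functions, define $\tilde F(\beta,s)=\int_0^\infty(dQ^2/Q^2)\,\mu^{-2s}F$. The $z$ integrals in Eq. (2) are then Euler beta functions. With $B_s=B(s+1,s+1)$, the identity $B(s,s)-2B_s=2B_s(s+1)/s$ gives

$$
\tilde F_L=4\mathcal C\beta^2B_s\,\phi_0,\qquad
\tilde F_T=\frac{s+1}{2s}\,4\mathcal C\beta^2B_s\,\phi_1 . \tag{12}
$$

The first transform converges for $|{\rm Re}\,s|<\omega$, and the second for $0<{\rm Re}\,s<\omega$. At $s=0$,

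$$
\Lambda=4\mathcal C\beta^2\phi_0(\xi,0),\qquad 2F^{LT}=4\mathcal C\beta^2\phi_1(\xi,0). \tag{13}
$$

Thus $F^{LT}$ is the residue of $\tilde F_T$ at $s=0$. Moving the inversion contour to the left of this pole leaves $H_T$.

### C. Spectral representation

Hypergeometric Mellin representations of these amplitudes were used in Ref. [13]. We need them on the line $\gamma=\frac12+i\tau$. Formula 6.576.3 of Ref. [14], followed by Pfaff's transformation, gives for $n=0,1$

$$
\int_0^\infty d\kappa^2\,(\kappa^2)^\gamma A_n=2\cdot4^\gamma\,\Gamma(1+\gamma)^2\,\hat N(\gamma)\,f_n,\qquad
\hat N=\int_0^\infty\frac{dr\,N}{r^{1+2\gamma}} .
$$

Here

$$
f_0=P_\gamma(\xi),\qquad
f_1=\frac{\sqrt{1-\xi^2}}{\gamma}P_\gamma'(\xi)=(1+\gamma)\sqrt{\beta(1-\beta)}\;{}_2F_1(1-\gamma,2+\gamma;2;1-\beta). \tag{14}
$$

Throughout, $P_\nu$ and $\mathsf Q_\nu$ are the Legendre functions on $(-1,1)$. Plancherel's theorem and Eq. (13) now yield

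$$
\Lambda=\beta^2\int d\rho(\tau)\,|f_0|^2,\qquad 2F^{LT}=\beta^2\int d\rho(\tau)\,|f_1|^2, \tag{15}
$$

with the same positive measure $d\rho=(32\mathcal C/\pi)\,|\Gamma(1+\gamma)|^4\|\hat N\|^2d\tau$. By Eq. (3), $\|\hat N\|$ is bounded, so $\rho$ has exponentially decreasing tails.

## IV. Results for higher twists and diffractive PDFs

### A. The transverse higher twist

**Result 1.** For $-\omega<c<0$ and every $Q^2>0$,

$$
H_T(\beta,Q^2)=\beta^2\int_{c-i\infty}^{c+i\infty}\frac{ds}{2\pi i}\,\mu^{2s}\,\frac{s+1}{2s}\;\mathcal T_s\big[\tilde F_L/\beta^2\big], \tag{16}
$$

where, with $\nu=1-s$,

$$
\mathcal T_s[f](\xi)=f(\xi)+2\int_\xi^1d\eta\,\big[P_\nu'(\xi)\mathsf Q_{\nu-1}(\eta)-\mathsf Q_\nu'(\xi)P_{\nu-1}(\eta)\big]f(\eta). \tag{17}
$$

*Proof.* By Eq. (12), it suffices to show that $\phi_1=\mathcal T_s\phi_0$. We know that $\mathcal L_2\phi_1=\mathcal L_1\phi_0$ and $\phi_1(1)=0$.

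Fix $\xi$, put $w=1-\eta^2$, and let

$$
Y(\eta)=P_\nu'(\xi)\mathsf Q_\nu'(\eta)-\mathsf Q_\nu'(\xi)P_\nu'(\eta).
$$

Differentiating Legendre's equation shows that $\mathcal L_2Y=0$. Also $Y(\xi)=0$, and the Wronskian $P_\nu\mathsf Q_\nu'-P_\nu'\mathsf Q_\nu=1/w$ gives $w^2Y'=\nu(\nu+1)$ at $\eta=\xi$.

As $\eta\to1$, both $wY$ and $w^2Y'$ stay bounded, while $(wY)'$ grows at most logarithmically. Integration by parts therefore leaves no boundary terms at $\eta=1$, and

$$
\int_\xi^1d\eta\,wY\,\mathcal L_2\phi_1=\nu(\nu+1)\,\phi_1(\xi),
$$

$$
\int_\xi^1d\eta\,wY\,\mathcal L_1\phi_0=\nu(\nu+1)\,\phi_0(\xi)+\int_\xi^1d\eta\,\phi_0\,\mathcal L_1(wY).
$$

For $Z=P$ or $\mathsf Q$, use $(wZ_\nu')'=-\nu(\nu+1)Z_\nu$ and $wZ_\nu'=\nu(Z_{\nu-1}-\eta Z_\nu)$. Since $\mathcal L_1=\partial_\eta w\partial_\eta+(\nu+1)(\nu+2)$, these give

$$
\mathcal L_1(wZ_\nu')=2(\nu+1)\big(wZ_\nu'+\nu\eta Z_\nu\big)=2\nu(\nu+1)Z_{\nu-1}.
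$$

Equating the two integrals and dividing by $\nu(\nu+1)\neq0$ completes the proof. ∎

The whole correction (6) is thus fixed by the single non-negative function $F_L$.

The relation also has a local form. Let $D=Q^2\partial_{Q^2}$ and $\vartheta=\beta\partial_\beta$ at fixed $Q^2$. Inverting the Mellin transform in Eqs. (11) and (12) gives

$$
\begin{aligned}
&(D+1)\big[(\vartheta+D-2)^2-\beta(\vartheta+1)(\vartheta+2D-4)\big]F_L\\
&\qquad=2D\big[(\vartheta+D-2)(\vartheta+D-1)-\beta(\vartheta+1)(\vartheta+2D-2)\big]F_T .
\end{aligned}\tag{18}
$$

The factor $D$ removes the leading twist. Equation (18) can be imposed in any range of $Q^2$, without knowledge of lower virtualities.

### B. Sum rule for the quark distribution

Write $\ell=\ln\dfrac{\beta'(1-\beta)}{\beta(1-\beta')}$.

**Result 2.** The leading twist is an integral of the higher twist:

$$
F^{LT}(\beta)=\frac{\Lambda(\beta)}2+\beta^2\int_\beta^1\frac{d\beta'}{\beta'^2}\Big[\ell+\frac{1-2\beta}{2\beta(1-\beta)}\Big]\Lambda(\beta'). \tag{19}
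$$

Conversely,

$$
\begin{aligned}
\Lambda(\beta)={}&2F^{LT}(\beta)+\beta^2P_2(\xi)\,\Lambda(1)\\
&+\beta^2\int_\beta^1\frac{d\beta'}{\beta'^2}\Big\{12\xi+P_2(\xi)\Big[4\ell+\frac{2(2\beta'-1)}{\beta'(1-\beta')}\Big]\Big\}F^{LT}(\beta'),
\end{aligned}\tag{20}
$$

and the constant $\Lambda(1)$ is itself uniquely determined by $F^{LT}$.

*Proof.* Equation (19) is $\phi_1=\mathcal T_0\phi_0$, rewritten with Eq. (13). One uses $\mathsf Q_0={\rm artanh}\,\xi$ and $\mathsf Q_1'=\mathsf Q_0+\xi/(1-\xi^2)$.

For the converse, set $s=0$ and $d=\phi_0-\phi_1$. Equation (11) reads

$$
\big((1-\xi^2)d'\big)'+6d=-2\xi\phi_1'-6\phi_1 .
$$

Let $G=P_2(\xi)\mathsf Q_2(\eta)-\mathsf Q_2(\xi)P_2(\eta)$. The solution regular at $\xi=1$ is

$$
d=\phi_0(1)P_2-\int_\xi^1d\eta\,G\,(2\eta\phi_1'+6\phi_1)
=\phi_0(1)P_2+2\int_\xi^1d\eta\,(\eta\,\partial_\eta G-2G)\,\phi_1 .
$$

Inserting $\eta Z_2'-2Z_2=Z_1'$ and $\mathsf Q_2=P_2\mathsf Q_0-3\xi/2$ gives Eq. (20).

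It remains to fix $\Lambda(1)$. Put $d\sigma=(\frac94+\tau^2)\,d\rho$. By Eqs. (14) and (15),

$$
\frac{2F^{LT}}{\beta^3(1-\beta)}=\int d\sigma\,\big|{}_2F_1(1-\gamma,2+\gamma;2;1-\beta)\big|^2 .
$$

The coefficient of $(1-\beta)^j$ in the integrand is an even polynomial in $\tau$. Its degree is exactly $2j$, because each factor $(l-\gamma)(l+1+\gamma)$ in the hypergeometric series equals $\tau^2+O(\tau)$.

The derivatives of $F^{LT}$ at $\beta=1$ therefore give all even moments of $\sigma$. A measure with exponential tails is determined by its moments, so the even part of $\sigma$ is fixed. This fixes $\Lambda(1)=\int d\sigma/(\frac94+\tau^2)$. ∎

### C. Bounds on the size of the higher twist

The last step uses derivatives at the endpoint, which data constrain poorly. The following bounds need the quark distribution only at the same value of $\beta$.

**Result 3.** For every nonzero amplitude obeying Eq. (3), and every $0<\beta<1$,

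$$
\min\Big\{2,\ \frac{2\beta-1}{1-\beta}\Big\}\ \le\ \frac{\Lambda(\beta)}{F^{LT}(\beta)}\ \le\ \max\Big\{2,\ 4\beta,\ \frac{2\beta-1}{1-\beta}\Big\}. \tag{21}
$$

*Proof.* By Eq. (15), it suffices to bound $2|f_0|^2/|f_1|^2$ for each $\tau$. Set

$$
\xi=\cos\theta,\qquad t=\tan\tfrac\theta2,\qquad x=1-\beta,\qquad M=|\gamma|^2=\tfrac14+\tau^2 .
$$

The conical function

$$
U=P_{\gamma-1}(\xi)=\sum_{j\ge0}\frac{|(\gamma)_j|^2}{j!^2}\,x^j
$$

is real and has positive Taylor coefficients. By Legendre's equation, $h=\partial_\theta\ln U>0$ satisfies

$$
h'=M-h\cot\theta-h^2, \tag{22}
$$

where primes now denote $\theta$ derivatives.

The Legendre recurrences give

$$
f_0=U\Big(\cos\theta+\frac h\gamma\sin\theta\Big),\qquad f_1=U\Big(\sin\theta-\frac h\gamma\cos\theta\Big).
$$

Let $v=h/M$ and $a=h^2/M$. Since ${\rm Re}(1/\gamma)=1/(2M)$,

$$
\begin{aligned}
|f_0|^2/U^2&=\cos^2\theta+v\sin\theta\cos\theta+a\sin^2\theta,\\
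|f_1|^2/U^2&=\sin^2\theta-v\sin\theta\cos\theta+a\cos^2\theta .
\end{aligned}\tag{23}
$$

We now show that $(v,a)$ lies in a triangle that does not depend on $\tau$.

First, $h'(0)=M/2>0$. At any zero of $h'$, Eq. (22) gives $h''=h/\sin^2\theta>0$, which is impossible at a first zero. Hence $h'>0$, and Eq. (22) gives

$$a\le1-v\cot\theta .$$

Second, integrating $\partial_x[x(1-x)\partial_xU]=MU$ gives

$$
\frac vt=\int_0^1d\lambda\,\frac{U(\lambda x)}{U(x)} .
$$

Since $U$ increases with $x$, it follows that $v\le t$.

Third, $\ln U$ is convex in $\ln x$, because $U$ has positive coefficients. The last integrand therefore decreases with $x$, so $(h/t)'\le0$, or $h'\le h/\sin\theta$. By Eq. (22) this means

$$a\ge1-v/t .$$

These three inequalities define a triangle. At its vertices Eq. (23) takes the following values.

| Vertex $(v,a)$ | First line of (23) | Second line of (23) | Twice their ratio |
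|---|---|---|---|
| $(0,1)$ | $1$ | $1$ | $2$ |
| $(t,0)$ | $\xi$ | $1-\xi$ | $(2\beta-1)/(1-\beta)$ |
| $(t,\frac1{1+\xi})$ | $1$ | $\frac1{1+\xi}$ | $4\beta$ |

Both lines of Eq. (23) are affine in $(v,a)$, and the second is positive at every vertex. Their ratio thus lies between its smallest and largest vertex values. The value $4\beta$ is never smaller than both of the others, which gives Eq. (21). ∎

Together with $\Lambda\ge0$, this gives the following ranges.

| $\beta$ | $\le0.5$ | $0.65$ | $0.8$ | $0.9$ |
|---|---|---|---|---|
| $\Lambda/F^{LT}$ | $[0,2]$ | $[6/7,\,2.6]$ | $[2,\,3.2]$ | $[2,\,8]$ |

For $\beta\ge3/4$, no choice of amplitude makes the integrated HT term smaller than twice the leading twist. This includes $\beta=0.8$, the largest value retained in Ref. [2]. Since $F_L\ge0$, the upper bound also holds for the integral over any finite range of $Q^2$.

### D. The gluon distribution

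Suppose that $N_A(r,\mathbf b)=c_AN(\lambda r,\mathbf b)$ for constants $c_A,\lambda>0$, and put

$$
R=\frac{N_c^2-1}{N_c}\,c_A^2\lambda^2 .
$$

Two-gluon exchange has $c_A=9/4$ and $\lambda=1$, so $R=27/2$. This is the prescription of Ref. [8]. A Gaussian $S$-matrix with Casimir scaling has $c_A=1$ and $\lambda^2=9/4$, so $R=6$.

**Result 4.** Under this assumption,

$$
\beta g(\beta)=R\Big\{\beta q(\beta)+3\int_\beta^1d\beta'\Big[1-\frac{\beta^2(1-\beta')}{\beta'(1-\beta)^2}\Big]q(\beta')\Big\}. \tag{24}
$$

*Proof.* Rescaling $r$ and $\kappa$ gives $\phi_2^A=c_A^2\lambda^2\phi_2$ at $s=0$. By Eqs. (4) and (5), $q/\beta$ and $g/(R\beta)$ are then the same multiple of $\phi_1$ and $\phi_2$, respectively.

Write Eq. (11) for $n=1$ and $s=0$ in the variable $\beta'$. With $W=\beta'(1-\beta')$ and primes on functions denoting $\beta'$ derivatives,

$$
W\phi_2''+3W'\phi_2'-6\phi_2=W\phi_1''+12\phi_1 .
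$$

Multiply by

$$
X(\beta')=\frac12\Big[\frac{\beta'^2}{\beta^2}-\frac{(1-\beta')^2}{(1-\beta)^2}\Big]
$$

and integrate by parts from $\beta$ to $1$. The function $X$ solves the adjoint equation $(WX)''-3(W'X)'-6X=0$. At $\beta'=\beta$ it satisfies $X=0$ and $(WX)'=1$.

Since $\phi_1$ and $\phi_2$ vanish at $\beta'=1$, the left side gives $\phi_2(\beta)$. The right side gives $\phi_1(\beta)+\int_\beta^1[(WX)''+12X]\phi_1\,d\beta'$, where

$$
(WX)''+12X=3\Big[\frac{\beta'}{\beta^2}-\frac{1-\beta'}{(1-\beta)^2}\Big].
$$

Multiplication by $\beta^2$ gives Eq. (24). ∎

Integrating Eq. (24) over $\beta$ relates the momenta of the two distributions:

$$
\int_0^1d\beta\,\beta g=R\int_0^1d\beta\,\beta q(\beta)\Big[4-6\sum_{j\ge1}\frac{\beta^j}{(j+1)(j+2)}\Big]. \tag{25}
$$

The bracket lies between 1 and 4. With three light flavours and $R=6$, gluons therefore carry between $1/2$ and $4/5$ of the momentum. For $R=27/2$ the range is $9/13$ to $9/10$.

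### E. Comparison with other results

*Twist four.* If $N$ has a small-$r$ expansion in powers and logarithms, the $\phi_n$ continue meromorphically to the left. The residues in Eq. (16) then give the twist expansion. Let $L=\ln\mu^2$, in fixed units. A longitudinal term $(\beta^3/Q^2)\,p(\xi,L)$, polynomial in $L$, is accompanied by

$$
H_T^{(4)}=\frac{\beta^3}{Q^2}\Big[\frac{s+1}{2s}\,\mathcal T_s\Big]_{s=-1+\partial_L}\,p(\xi,L). \tag{26}
$$

For $N\propto r^2$ at small $r$, one has $p=c_4\xi^2L+p_0(\xi)$ with $c_4>0$. At $s=-1$, both $\mathcal L_1\xi^2$ and $\mathcal L_2(1-\xi^2)$ equal $2+6\xi^2$, so $\mathcal T_{-1}\xi^2=1-\xi^2$. Therefore

$$
H_T^{(4)}=-2c_4\,\frac{\beta^4(1-\beta)}{Q^2}. \tag{27}
$$

This recovers the known sign and shape [6] and the absence of a logarithm [7]. It is the transverse partner of the term used in Refs. [3,4].

*The fitted coefficient.* Reference [2] finds $C_{HT}=-25.798\,x^{2.536}(1-1.381x)$. If $x$ is read as $\beta$, this is negative below $\beta\simeq0.72$ and positive above. Equations (6) and (27) give the same qualitative pattern at intermediate and large $\beta$. The negative transverse term survives at $\beta=1/2$, where the longitudinal logarithm vanishes, and it vanishes at $\beta=1$. A purely longitudinal correction cannot change sign.

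*The black disc.* For $N$ independent of $r$, Eq. (2) gives $F_L\propto\beta Q^2$ and $F_T\propto(1-\beta)Q^2$ with the same coefficient. Both sides of Eq. (18) then equal that coefficient times $4\beta^2Q^2$.

*Small $\beta$.* For $\beta\to0$ and $\vartheta\to0$, Eq. (18) is solved by

$$
\frac{\tilde F_L}{\tilde F_T}=\frac{2s(1-s)}{(1+s)(2-s)} ,
$$

the known ratio of photon impact factors [10]. The soft-gluon $q\bar qg$ term at $\beta=0$ [5,15] is a convolution with the squared photon wave function. It therefore obeys the same equation in this limit.

## V. Summary and Conclusions

At leading order in the dipole picture, the HT terms and the diffractive PDFs are not independent. The longitudinal structure function fixes the transverse power corrections through Eq. (16), and the quark distribution through Eq. (19). The quark distribution in turn fixes the integrated HT strength, which obeys the bounds (21). None of these statements requires a model for the dipole amplitude. With a rescaled adjoint amplitude, Eq. (24) also removes the gluon shape as an independent input.

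The results are exact consequences of Eqs. (1)–(5), and they share the limitations of those formulas. They omit quark masses, dipole orientation effects and $O(\alpha_s)$ corrections [16]. In particular, they do not cover $q\bar qg$ power corrections at finite $\beta$, which Ref. [5] finds important at low $\beta$. The PDFs in Results 2–4 are lowest-order inputs to DGLAP evolution. The sum rule and the lower bound in Eq. (21) include the region of low $Q^2$, where the massless formulas are least reliable.

We have not fitted data and make no claim about $\chi^2$. A natural next step is a global analysis in which $F_L$ is parameterized and the transverse HT term and input PDFs are computed from it. This would test whether the change in the gluon found in Ref. [2] persists once the leading and higher twists are made consistent with each other.
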